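\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle_L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sym}{sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A Short Proof of the Scaling Law for Elastic Inclusions]{A Short Proof of the Scaling Law for Geometrically Nonlinear Elastic Inclusions in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an inclusion of prescribed volume in a planar, geometrically nonlinear two-well model with surface energy. Akramov, Kn\"upfer, Kru\v{z}\'{\i}k and R\"uland determined the scaling of its minimal energy, and we give a short, elementary proof of their theorem. The lower bound comes from linearizing around a single rotation and averaging over parallel segments of a single length. It needs no two-well rigidity estimate, no covering argument and no invertibility of the deformation. The upper bound is attained by a truncated shear.
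\end{abstract}

\maketitle

\section{Introduction}

A nucleus of a new phase in an elastic solid costs interfacial energy, and it costs elastic energy because it does not fit into the surrounding lattice. Minimizing the sum at fixed volume is an isoperimetric problem which describes, for example, the nucleation barrier in shape-memory alloys.

\medskip

For two phases, the scaling of the minimum was found by Kn\"upfer and Kohn \cite{KK} in the \emph{geometrically linear} theory, and by Akramov, Kn\"upfer, Kru\v{z}\'{\i}k and R\"uland \cite{AKKR} in the planar \emph{geometrically nonlinear} theory. The purpose of this article is a simpler proof of the second result. It rests on the observation that the error made in linearizing $\SO(2)$ only has to be bounded in $L^1$ by a multiple of the volume of the inclusion.

\subsection{Model and statement of results}

We work with the model of \cite{AKKR}. The parent phase and the new phase correspond to the wells $\SO(2)$ and $\SO(2)F$. If $\chi:\R^2\to\{0,1\}$ is the indicator function of the inclusion and $v:\R^2\to\R^2$ is the deformation, the energy is
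\begin{equation}\label{E}
\EE[\chi,v] = \int_{\R^2}|\nabla\chi| + \int_{\R^2}(1-\chi)\dist^2(\nabla v,\SO(2)) + \chi\dist^2(\nabla v,\SO(2)F).
\end{equation}
It is defined on $\cA := BV(\R^2,\{0,1\})\times H^1_{\rm loc}(\R^2,\R^2)$ and is minimized under the constraint
\begin{equation}\label{volume}
\int_{\R^2}\chi = \mu .
\end{equation}
We denote by $\cA_m$ the set of pairs in $\cA$ for which $v$ is a bijection of $\R^2$ and both $v$ and $v^{-1}$ are $m$-Lipschitz.

\begin{theorem}[Scaling of the minimal energy]\label{thm}
Let $F\in\R^{2\times2}\setminus\SO(2)$ with $\det F=1$, and let $m\ge\|F\|+1$. For every $\mu>0$,
\[
\inf\big\{\EE[\chi,v] \ : \ (\chi,v)\in\cA_m \text{ satisfies \eqref{volume}}\big\} \ \sim \
\begin{cases}
\mu^{1/2} & \text{if } \mu\le1,\\
\mu^{2/3} & \text{if } \mu\ge1,
\end{cases}
\]
with constants depending only on $F$. The lower bound also holds with $\cA$ in place of $\cA_m$.
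\end{theorem}

This contains \cite[Theorem 1.1]{AKKR}, which assumes $m\ge\max\{\|F\|,\|F^{-1}\|\}+C$ with $C$ large. The last assertion is a by-product of the proof. It shows that the bi-Lipschitz hypothesis of \cite{AKKR} can be dropped.

\subsection{Ideas of the proof}

Let $P$ and $E$ be the interfacial and the elastic term in \eqref{E}. The \emph{lower bound} follows from the isoperimetric inequality and the estimate
\[
\mu \lesssim P\,E^{1/2}.
\]
To explain the latter, we choose coordinates in which $F$ shortens $e_1$, so that the inclusion tends to contract every horizontal segment which meets it. By the compatibility condition of linear elasticity, the mean contraction of \emph{one} segment of length $L$ is at most a multiple of the mean size of the linearized strain on a \emph{whole square} of side $L$. By one-well rigidity, this strain is bounded by the square root of the elastic energy density plus an error of size $\mu$ in $L^1$. The error thus contributes $\mu/L^2$ for each segment. The left endpoints of the segments which meet the inclusion fill an area of order at most $LP$, so the total error is $\mu P/L$. It is absorbed once $L$ is a large multiple of $P$.

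For the \emph{upper bound} we write $F$ as a simple shear and truncate the corresponding displacement by a flat cone. One formula covers all volumes.

\subsection{Relation to the literature}

The only earlier proof of the scaling law for \eqref{E} known to us is that of \cite{AKKR}. It adapts the two-well rigidity argument of Conti and Schweizer \cite{CS}: one selects a rhombus whose six connecting segments avoid the inclusion both in the reference and in the deformed configuration. This uses estimates for $v^{-1}$, a smooth approximation theorem for bi-Lipschitz maps and the Friesecke--James--M\"uller theorem \cite{FJM}. The outcome is a local bound, which is summed by the covering argument of \cite{KK}. None of these steps is used below. Fourier methods for nucleation problems were developed in \cite{KKO} for a geometrically linear model and in \cite{RT} for models without gauge invariance.

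\medskip

The ingredients of our proof are known individually. Lemma \ref{lem-rigid} is the whole-plane case of the estimate of \cite{FJM}. In this form it is due to Lewicka and M\"uller \cite[Theorem 1.5]{LM}, and the proof we include is a version of theirs in complex notation. Lemma \ref{lem-segment} is a weak form of the trace inequality for functions of bounded deformation \cite{TS}. Passing from one strain component to another by two integrations by parts is a familiar device, used in a nonlinear two-well problem by Chan and Conti \cite[Section 3.3]{CC}. The idea of exploiting a direction shortened by the minority phase comes from the two-well Liouville theorems \cite{Lorent,CS,JL} and is also used in \cite{AKKR}; in particular, \eqref{contract} is a simple case of a pointwise inequality of Jerrard and Lorent \cite[proof of Lemma 1]{JL}. The thin lens is the usual competitor, see \cite{KK,AKKR}. Our contribution is the global averaging and absorption argument of Section \ref{sec-lower}, together with a convenient formula for the lens.

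\subsection{Notation}

The relation $A\lesssim B$ stands for $A\le CB$ with $C$ depending at most on $F$, and $A\sim B$ for $A\lesssim B\lesssim A$. Matrices carry the Frobenius norm $\|\cdot\|$. We set $\sym A:=\frac12(A+A^t)$ and $\eps(u):=\sym\nabla u$. Integrals and $L^p$ norms are over $\R^2$ unless a domain is indicated.

We use two textbook facts about $\chi\in BV(\R^2,\{0,1\})$ with $\mu=\int\chi$ and $P=\int|\nabla\chi|$. The first is the isoperimetric inequality
\begin{equation}\label{iso}
4\pi\mu\le P^2 .
\end{equation}
The second is slicing \cite[Theorem 3.103 and Proposition 3.52]{AFP}: for a.e.\ $t\in\R$, the function $\chi(\cdot,t)$ agrees a.e.\ with the indicator function of a union of $N(t)<\infty$ bounded intervals, and
\begin{equation}\label{slice}
2\int_\R N(t)\,dt\le P .
\end{equation}

\section{Rigidity}

This section contains two estimates which do not involve the second well. The first provides the rotation around which we linearize.

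\begin{lemma}[One-well rigidity in the plane, \cite{FJM,LM}]\label{lem-rigid}
If $v\in H^1_{\rm loc}(\R^2,\R^2)$ and $\dist(\nabla v,\SO(2))\in L^2$, then there is $Q\in\SO(2)$ with
\[
\int\|\nabla v-Q\|^2\le2\int\dist^2(\nabla v,\SO(2)).
\]
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb C$ and let $a:=\p_zv$, $b:=\p_{\bar z}v$. If $Q$ is multiplication by $q\in\mathbb C$, then $\|\nabla v-Q\|^2=2|a-q|^2+2|b|^2$. Hence
\[
\dist^2(\nabla v,\SO(2))=2(|a|-1)^2+2|b|^2 ,
\]
and $|a|-1$ and $b$ belong to $L^2$. The symbols of $\p_z$ and $\p_{\bar z}$ have the same modulus, so Plancherel's theorem gives $h\in L^2$ with $\p_{\bar z}h=\p_zb$ and $\|h\|_{L^2}=\|b\|_{L^2}$. Since also $\p_{\bar z}a=\p_zb$, the function $q:=a-h$ is entire, and $|q|-1\in L^2$. The mean value property on discs of radius tending to infinity gives $|q|\le1$. By Liouville's theorem $q$ is constant, and $|q|-1\in L^2$ forces $|q|=1$. The corresponding rotation satisfies $\int\|\nabla v-Q\|^2=2\int(|h|^2+|b|^2)=4\int|b|^2$.
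\end{proof}

The second estimate is linear. Fix $\varphi\in C_c^\infty((0,1))$ with $\varphi\ge0$ and $\int_0^1\varphi=1$. For $L>0$ we define the horizontal average
\[
\av{f}(x):=\int_0^1\varphi(s)\,f(x+sLe_1)\,ds .
\]
It preserves integrals over $\R^2$ and does not increase the $L^2$ norm.

\begin{lemma}[Mean strain of a segment]\label{lem-segment}
There is a constant $C$, depending only on $\varphi$, such that for all $u\in H^1_{\rm loc}(\R^2,\R^2)$ and $L>0$,
\[
|\av{\p_1u_1}(x)|\le\frac{C}{L^2}\int_{x+(0,L)^2}\|\eps(u)\|\qquad\text{for a.e. }x\in\R^2 .
\]
\end{lemma}

\begin{proof}
Under mollification of $u$ both sides converge in $L^1_{\rm loc}$, so we may take $u$ smooth. By translation and scaling we may take $x=0$ and $L=1$. The entries of $\eps(u)$ satisfy
\[
\p_2^2\eps_{11}=2\p_1\p_2\eps_{12}-\p_1^2\eps_{22}.
\]
We multiply by $\varphi(x_1)\psi(x_2)$, where $\psi(t):=t(1-t)^2$, and integrate by parts twice on $(0,1)^2$. Since $\psi(0)=\psi(1)=\psi'(1)=0$ and $\psi'(0)=1$, only one boundary term remains:
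\[
\int_0^1\varphi(s)\,\eps_{11}(s,0)\,ds=\int_{(0,1)^2}\big(2\varphi'\psi'\eps_{12}-\varphi\psi''\eps_{11}-\varphi''\psi\,\eps_{22}\big).
\]
The left-hand side is $\av{\p_1u_1}(0)$, and the coefficients on the right are bounded.
\end{proof}

\section{A Lower Bound for the Elastic Energy}\label{sec-lower}

We now bound the elastic energy from below in terms of the volume and the perimeter of the inclusion.

\begin{proposition}[Volume, perimeter and elastic energy]\label{prp}
Let $F\in\R^{2\times2}$ with $|Fe_1|<1$, and let $(\chi,v)\in\cA$ satisfy \eqref{volume} with $\mu>0$. Then the interfacial term $P$ and the elastic term $E$ in \eqref{E} satisfy
\[
\mu\lesssim P\,E^{1/2}.
\]
\end{proposition}

\begin{proof}
If $E\ge\mu$, the claim follows from \eqref{iso}, so we assume $E\le\mu$. We set $\delta:=1-|Fe_1|>0$ and
\[
\rho:=(1-\chi)\dist(\nabla v,\SO(2))+\chi\dist(\nabla v,\SO(2)F),\qquad\text{so that}\quad\int\rho^2=E .
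\]

\emph{Step 1: Linearization.} We have $\dist(\nabla v,\SO(2))\le\rho+\|F-\Id\|\chi$, so Lemma \ref{lem-rigid} gives $Q\in\SO(2)$ with $\int\|\nabla v-Q\|^2\lesssim\mu$. Replacing $v$ by $Q^tv$ does not change $\rho$. We may therefore assume that $u(x):=v(x)-x$ satisfies $\int\|\nabla u\|^2\lesssim\mu$. The elementary inequality $\|\sym A\|\le\dist(\Id+A,\SO(2))+2\|A\|^2$ (Lemma \ref{lem-sym}) yields
\[
\|\eps(u)\|\le\rho+g,\qquad\text{where}\quad g:=\|F-\Id\|\chi+2\|\nabla u\|^2,\qquad\int g\lesssim\mu .
\]
By Lemma \ref{lem-segment} and the Cauchy--Schwarz inequality, for every $L>0$,
\begin{equation}\label{sup}
|\av{\p_1u_1}|\lesssim\frac{E^{1/2}}{L}+\frac{\mu}{L^2}\qquad\text{a.e. in }\R^2 .
\end{equation}

\emph{Step 2: Segments which meet the inclusion.} Matrices in $\SO(2)$ map $e_1$ to a vector of length $1$, and matrices in $\SO(2)F$ map it to a vector of length $1-\delta$. Hence $1+\p_1u_1\le|\p_1v|\le1-\delta\chi+\rho$, that is,
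\begin{equation}\label{contract}
\delta\chi\le\rho-\p_1u_1\qquad\text{a.e. in }\R^2 .
\end{equation}
Let $L\ge P$ and $S:=\{\av{\chi}>0\}$. On a.e.\ line $\{x_2=t\}$, the set $S$ is covered by the $N(t)$ intervals of the inclusion, each extended to the left by $L$. By \eqref{slice} and \eqref{iso},
\begin{equation}\label{S}
|S|\le\mu+\tfrac12LP\le LP .
\end{equation}

\emph{Step 3: Conclusion.} We apply $\av{\cdot}$ to \eqref{contract} and integrate over $S$. Since $\int_S\av{\chi}=\mu$, we obtain from \eqref{sup} and \eqref{S}
\[
\delta\mu\le\int_S\av{\rho}+\int_S|\av{\p_1u_1}|\lesssim(LP)^{1/2}E^{1/2}+LP\Big(\frac{E^{1/2}}{L}+\frac{\mu}{L^2}\Big).
\]
Thus there is $C_0=C_0(F)\ge1$ such that
\[
\mu\le C_0\Big(LE^{1/2}+\frac PL\,\mu\Big)\qquad\text{for all }L\ge P .
\]
The choice $L=2C_0P$ gives $\mu\le4C_0^2PE^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

For $Q_1,Q_2\in\SO(2)$, the substitution $(\chi,v)\mapsto(\chi(Q_2\,\cdot),v(Q_2\,\cdot))$ preserves $\cA$, $\cA_m$ and the volume, and it turns the energy for $F$ into the energy for $Q_1FQ_2$. Moreover, $\|Q_1FQ_2\|=\|F\|$. In each half of the proof we are therefore free to use either normal form from Lemma \ref{lem-normal}.

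\subsection{Proof of the lower bound in Theorem \ref{thm}}

We may assume $|Fe_1|<1$. Let $(\chi,v)\in\cA$ satisfy \eqref{volume}. By \eqref{iso} we have $\EE[\chi,v]\ge P\ge\mu^{1/2}$, and by Proposition \ref{prp} we have $\mu\lesssim PE^{1/2}\le\EE[\chi,v]^{3/2}$. Hence $\EE[\chi,v]\gtrsim\max\{\mu^{1/2},\mu^{2/3}\}$. \qed

\subsection{Proof of the upper bound in Theorem \ref{thm}}

We may assume $F=\Id+\gamma\,e_1\otimes e_2$. Then $1+|\gamma|\le1+\|F\|\le m$. For $R>0$ we set
\[
\theta:=\frac{\min\{1,\mu^{-1/3}\}}{1+|\gamma|},\qquad h(x):=\theta\max\{R-|x|,0\},
\]
and we truncate the shear at height $h$:
\[
v(x):=x+\gamma\,w(x)\,e_1,\qquad w(x):=\max\big\{-h(x),\min\{x_2,h(x)\}\big\}.
\]
Let $\chi$ be the indicator function of the convex lens
\[
M:=\{|x_2|<h(x)\}=\{|x_2|+\theta|x|<\theta R\}.
\]
Its area is proportional to $R^2$, and we fix $R$ by $|M|=\mu$. Since $\overline M$ contains the rhombus with vertices $(\pm R,0)$ and $(0,\pm\theta R/2)$, we have $\theta R^2\le\mu$.

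\medskip

\textit{Estimates:} As a convex subset of the disc $B_R=\{|x|<R\}$, the lens has perimeter at most $2\pi R$. In $M$ we have $\nabla v=F$. Outside $M$ we have $w=\operatorname{sign}(x_2)\,h$, so that $\|\nabla v-\Id\|\le|\gamma|\theta$ a.e.\ in $B_R\setminus M$ and $v(x)=x$ outside $B_R$. Consequently,
\[
\EE[\chi,v]\le2\pi R+\pi\gamma^2\theta^2R^2\lesssim(\mu/\theta)^{1/2}+\theta\mu\lesssim\max\{\mu^{1/2},\mu^{2/3}\}.
\]

\textit{Admissibility:} The bound
\[
|w(x)-w(y)|\le\max\{|x_2-y_2|,\ \theta|x-y|\}
\]
holds because it holds for the functions $x_2$ and $\pm h$ and is preserved by maxima and minima. In particular, $v$ is $(1+|\gamma|)$-Lipschitz. Let $D:=|v(x)-v(y)|$. Since $v_2(x)=x_2$, we have $|x_2-y_2|\le D$, and so
\[
|x-y|\le D+|\gamma|\max\Big\{D,\ \frac{|x-y|}{1+|\gamma|}\Big\}.
\]
Whichever term attains the maximum, it follows that $|x-y|\le(1+|\gamma|)D$. Finally, $v$ maps each horizontal line continuously into itself and is the identity outside $B_R$, so it is onto. Hence $(\chi,v)\in\cA_m$. \qed

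\appendix

\section{Two Linear Algebra Facts}

For completeness we prove the two standard facts about matrices used above.

\begin{lemma}[Normal forms]\label{lem-normal}
Let $F\in\R^{2\times2}\setminus\SO(2)$ with $\det F=1$. Then $\SO(2)F\SO(2)$ contains a matrix $G$ with $|Ge_1|<1$, and it contains a matrix $\Id+\gamma\,e_1\otimes e_2$ with $\gamma\in\R$.
\end{lemma}

\begin{proof}
The singular values of $F$ are $\lambda$ and $1/\lambda$ with $0<\lambda<1$. Hence $|FQ_2e_1|$ takes every value in $[\lambda,1/\lambda]$ as $Q_2$ ranges over $\SO(2)$. The value $\lambda$ gives the first claim. For the value $1$, choose $Q_1\in\SO(2)$ with $Q_1FQ_2e_1=e_1$. A matrix which fixes $e_1$ and has determinant $1$ is of the form $\Id+\gamma\,e_1\otimes e_2$.
\end{proof}

\begin{lemma}[Linearization of $\SO(2)$]\label{lem-sym}
Every $A\in\R^{2\times2}$ satisfies
\[
\|\sym A\|\le\dist(\Id+A,\SO(2))+2\|A\|^2 .
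\]
\end{lemma}

\begin{proof}
Let $\Id+B$ be a rotation closest to $\Id+A$. Then $\|A-B\|\le\|A\|$, so $\|B\|\le2\|A\|$. Orthogonality of $\Id+B$ means $\sym B=-\frac12B^tB$. Thus $\|\sym A\|\le\|A-B\|+\frac12\|B\|^2\le\|A-B\|+2\|A\|^2$.
\end{proof}

\end{document}
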